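\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\G{{\mathcal G}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\p{\partial}
\begin{document}
\title{A short proof of mirror symmetry for the orbifold $\PP^1_{3,3,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a new proof of a theorem of Satake and Takahashi, which identifies
the Frobenius manifolds of the orbifold $\PP^1_{3,3,3}$, of the singularity
$\widetilde{E}_6$ and of the elliptic Weyl group of type $E_6^{(1,1)}$,
and asserts that their potentials are quasi-modular.
The unfolding of the singularity is recovered from the Euler vector field,
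and the metric from a conformal rescaling argument.
No WDVV equation has to be solved.
\end{abstract}
\maketitle

\section*{Introduction}
Mirror symmetry relates orbifold projective lines, singularities and root
systems. In particular it predicts that the Frobenius manifolds which these
three theories attach to a triple $(a_1,a_2,a_3)$ coincide.
Rossi \cite{r} treated the triples with $\sum 1/a_i>1$.
For $(3,3,3)$ the singularity is
$T_{3,3,3}=z_1^3+z_2^3+z_3^3-3az_1z_2z_3$, with the primitive form taken at
$a=\infty$, and the prediction is the main result of \cite{st}:

\begin{thm*}[Satake--Takahashi]
The Frobenius manifolds $M_{\PP^1_{3,3,3}}$, $M_{E_6^{(1,1)}}$ and
$M_{T_{3,3,3},\infty}$ are isomorphic.
Apart from the classical terms, the coefficients of the genus zero
Gromov--Witten potential $F_0$ of $\PP^1_{3,3,3}$ are quasi-modular forms for
$\Gamma(3)$. The genus one potential is $F_1=-\frac13\log\eta(\tau)$,
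and it is the $G$-function of each of the three manifolds.
\end{thm*}

The proof in \cite{st} rests on the solution, going back to \cite{vw}, of the
WDVV equations for fourteen unknown functions. It continues with a Schwarzian
equation and identities for $\eta$, and it quotes the isomorphism with
$M_{E_6^{(1,1)}}$ from the theory of the period mapping.
Later treatments of the Gromov--Witten side reconstruct the invariants from
selected WDVV equations (Krawitz--Shen \cite{ks},
Ishibashi--Shiraishi--Takahashi \cite{ist}), or match those equations with
Ramanujan's identities (Shen--Zhou \cite{sz}).

Here associativity is used only to know that the vector fields form a ring.
The argument has two steps.
\begin{enumerate}
\item This ring is a polynomial ring. A Legendre transform of the Euler field,
regarded as a polynomial, is the universal unfolding of $T_{3,3,3}$.
This identifies the multiplications.
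\item The two flat metrics then differ by a factor $h^{-2}$, where $h$ is a
power series in $q$. Flatness makes $h$ affine in $\log q$, so $h$ is constant.
\end{enumerate}
The only input is the shape and the leading term of one cubic form.
For $\PP^1_{3,3,3}$ this comes from constant maps and the identity map.
For $E_6^{(1,1)}$ it comes from two $3\times3$ determinants, so the period
mapping of the singularity is not needed either.
Convergence is proved along the way, and quasi-modularity follows from the
uniqueness of universal unfoldings.

The Theorem is the union of Theorems \ref{thm:weyl}, \ref{thm:g0} and
\ref{thm:g1}. We quote the construction of the three Frobenius manifolds and of
the $G$-function, together with classical facts, but no comparison between the
three manifolds. Section \ref{sec:coeff} is a supplement, not needed for the
Theorem, which recovers the eta product and the explicit potential of \cite{st}.

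Several of the ideas have earlier sources.
Step (1) is an explicit graded case of the theory of generating families, in the
form of Hertling's theorem on $F$-manifolds with smooth spectrum
\cite[Theorem 5.6]{h}. That theorem was applied to the quantum cohomology of
some homogeneous spaces in \cite{ckmps,ps}. A Jacobian presentation of the
quantum cohomology of orbifold spheres was obtained by Floer theory in
\cite{achl}. Conformal changes of the flat metric were studied by Satake
\cite{s:conf}. The transformation law in Section \ref{sec:g0} is Dubrovin's
inversion symmetry \cite[Appendix B]{d}, whose role in modularity is known
from \cite{vw,mr,ms}. The flat invariants of $E_6^{(1,1)}$ were computed with
Jacobi forms in \cite{s:e6}, a computation that we do not use.
In genus one we follow the count of coverings indicated in \cite{st} and supply
the details.

\section{Three Frobenius manifolds}
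Put $t=2\pi\sqrt{-1}\tau/3$ for $\tau\in\HH$, $q=e^t$, ${}'=d/dt$ and
$\omega=e^{2\pi\sqrt{-1}/3}$. When the indices $i,j,k$ occur together, they are
a permutation of $1,2,3$.
The flat coordinates will be $t_0$, $x_i$, $y_i$, $t$, of weights
$1,\frac23,\frac13,0$ for the Euler field $E$. We also denote them by
$t_\alpha$ and their weights by $d_\alpha$.
With $\rho:=\sum_i x_iy_i$, the potentials have the form
\begin{equation}\label{eq:F}
F=\frac12t_0^2t+\frac13t_0\rho+F^{(3)}+F^{(4)}+F^{(5)}+F^{(6)},
\end{equation}
where $F^{(n)}$ is a polynomial of bidegree $(6-n,2n-6)$ in $(x,y)$ whose
coefficients depend on $t$. The unit is $e=\p/\p t_0$, and the metric satisfies
\begin{equation}\label{eq:g}
g=2\,dt_0\,dt+\frac23\sum_i dx_i\,dy_i,\qquad
g(\xi_1,\xi_2)=dt(\xi_1\circ\xi_2).
\end{equation}
We write $X_i=\p/\p x_i$, $Y_i=\p/\p y_i$ and $P=\p/\p t$.

\subsection{Gromov--Witten theory}
The orbifold $\X=\PP^1_{3,3,3}$ is the quotient of an elliptic curve ${\bf E}$
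by a rotation of order three. Let $o_1,o_2,o_3$ be its orbifold points.
Here $X_i$ and $Y_i$ are the classes of the sectors of ages $\frac13$ and
$\frac23$ at $o_i$, and $P$ is the class of an ordinary point.
By \cite{agv,cr}, the genus zero potential $F_0$ is a solution of the WDVV
equations of the form \eqref{eq:F}, with the coefficients of $F_0^{(n)}$ in
$\CC[[q]]$. It defines the formal Frobenius manifold $M_{\PP^1_{3,3,3}}$.

\subsection{Primitive forms}
For $a^3\neq1$ consider the universal unfolding
\[
\W=\W_a(z)+\sum_iu_iz_jz_k+\sum_iv_iz_i+w,\qquad
\W_a(z):=\sum_iz_i^3-3az_1z_2z_3 .
\]
The squarefree monomials are a basis of its Jacobian ring, and
$\xi\mapsto[\xi\W]$ defines the multiplication of vector fields on the
parameter space. The structure constants lie in $\CC[a,(1-a^3)^{-1}][u,v,w]$.
The Euler field corresponds to $[\W]$ and gives $w,v_i,u_i,a$ the weights
$1,\frac23,\frac13,0$.

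Let $\varpi(a)$ be the period of the curve $\W_a=0$ over the cycle which
vanishes at $a=\infty$, and let $\tau$ be the period ratio with denominator
$\varpi$. Classically (see \cite{o}), $\tau$ identifies $\{a^3\ne1\}$ with
$\HH/\Gamma(3)$, and $j(\tau)=27a^3(a^3+8)^3/(a^3-1)^3$.
After adding an integer to $\tau$, the function $e^{2\pi\sqrt{-1}\tau/3}$ is
therefore a convergent series
\begin{equation}\label{eq:qa}
{\sf q}(a)=\frac1{3a}+O(a^{-2}).
\end{equation}

By K.~Saito \cite{sa:1} (see also \cite[Section 2]{mr}),
$dz_1dz_2dz_3/\varpi$ is a primitive form. Its residue pairing $g_\infty$ is
thus flat, and defines the Frobenius manifold
$M_{T_{3,3,3},\infty}=\HH\times\CC^7$.
The residue vanishes on monomials of degree less than three, and on
$z_1z_2z_3$ it is a constant multiple of $1/((1-a^3)\varpi^2)$.
The same is true of $d\tau/da$, by the Wronskian of the Picard--Fuchs equation
$(1-a^3)\varpi_{aa}-3a^2\varpi_a-a\varpi=0$.
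We fix the constant factor in the primitive form so that
\begin{equation}\label{eq:ginf}
g_\infty(\xi_1,\xi_2)=(d\log{\sf q})(\xi_1\circ\xi_2).
\end{equation}

\subsection{The elliptic Weyl group}
Let $Q$ be the root lattice of $E_6$ and $Q^*$ its dual.
On the domain $\{(t,\zeta,r)\}=\{{\rm Re}\,t<0\}\times Q_\CC\times\CC$, put
\begin{align*}
U_\beta(t,\zeta,r)&=(t,\ \zeta+2\pi\sqrt{-1}\beta,\ r),\\
V_\beta(t,\zeta,r)&=(t,\ \zeta+3t\beta,\ r+(\beta,\zeta)+\tfrac32t|\beta|^2).
\end{align*}
The elliptic Weyl group is generated by $W(E_6)$ and the $U_\beta,V_\beta$ with
$\beta\in Q$. It preserves $E:=\frac13\p/\p r$ and the cometric $I$ dual to
$6\,dr\,dt-(d\zeta,d\zeta)$.

Its homogeneous invariants generate a polynomial ring over ${\mathcal O}(\HH)$,
with one generator of weight $1$ and three each of weights $\frac23$ and
$\frac13$. The corresponding space $M_{E_6^{(1,1)}}\simeq\HH\times\CC^7$ has a
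Frobenius structure with Euler field $E$ and intersection form $I$.
This structure is unique up to
$(\circ,e,g)\mapsto(c^{-1}\circ,ce,c^{-1}g)$ with $c\in\CC^*$, and the
generators can be chosen flat (\cite{sa:2}, \cite[Sections 3.2 and 4.1]{s:frob}).
We have scaled $I$ so that $I(dt,\cdot)=E$, which means that $g(e,\cdot)=dt$.
Hence any basis $y_1,y_2,y_3$ of the flat functions of weight $\frac13$ extends
to global coordinates in which \eqref{eq:F} and \eqref{eq:g} hold.

\section{Uniqueness of the potential}
\begin{thm}\label{thm:unique}
Let $F$ be a solution of the WDVV equations of the form \eqref{eq:F} with
\begin{equation}\label{eq:cubic}
F^{(3)}=f_0\,x_1x_2x_3+\frac16f_1\,(x_1^3+x_2^3+x_3^3).
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(a)] The coefficients of the $F^{(n)}$ lie in $\CC[[q]]$, with
$f_0=q+O(q^2)$ and $f_1=\frac13+O(q)$.
\item[(b)] They are holomorphic on $\HH$, $f_0\not\equiv0$, and for
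${\rm Re}\,t\ll0$ the ratio $f_1/f_0$ is a convergent Laurent series
$\frac1{3q}+O(1)$.
\end{enumerate}
Then $F$ is holomorphic on $\HH\times\CC^7$, and it is the potential of
$M_{T_{3,3,3},\infty}$ in a global system of homogeneous flat coordinates.
\end{thm}

Put $a:=f_1/f_0$. In case (a) let $K=\CC((q))$. In case (b) let $K$ be the ring
of holomorphic functions on a small disc in ${\rm Re}\,t\ll0$ on which $a'f_0$
has no zero. In both cases there is a unit $\lambda\in K$ with
$\lambda^3=-3a'f_0$. Put $R:=K[t_0,x,y]$.
We compare first the multiplications and then the metrics.

\begin{lem}\label{lem:mult}
There are elements of $R$ of weights $\frac13,\frac23,1$,
\begin{equation}\label{eq:uvw}
u_i=-\frac{a'}{\lambda}y_i,\qquad v_i=\lambda x_i+\cdots,\qquad w=t_0+\cdots,
\end{equation}
where the dots are nonlinear terms in $x,y$, such that the change of coordinates
$\Phi=(a,u,v,w)$ carries the multiplication of $F$ to that of $\W$.
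\end{lem}
\begin{proof}
Let $A$ be the $R$-algebra of vector fields. It has the basis
$p_\alpha=\p/\p t_\alpha$, and it is graded if $p_\alpha$ has weight
$1-d_\alpha$.

\smallskip\noindent
{\it Step 1: $A$ is the polynomial ring $K[t_0,y,X]$.}
Write $\equiv$ for equality up to an element of $\sum_ly_lK[y,X]$.
By \eqref{eq:F} and \eqref{eq:cubic},
\[
X_i^2\equiv3f_1Y_i+f_1'x_i,\qquad X_jX_k\equiv3f_0Y_i+f_0'x_i .
\]
Since $f_1'-af_0'=a'f_0$, we can solve for $x_i$ and $Y_i$:
\begin{equation}\label{eq:solve}
x_i\equiv-\lambda^{-3}\frac{\p\W_a}{\p z_i}(X),\qquad
Y_i\equiv\frac{X_jX_k-f_0'x_i}{3f_0}.
\end{equation}
Also $P-3X_1Y_1$ is an $R$-linear combination of $1$, the $X_l$ and the $Y_l$.
So $t_0,y,X$ generate $A$ over $K$. If $s$ marks weight $\frac13$, the Hilbert
series of $A$ over $K$ is
\[
\frac{(1+s)^3}{(1-s)^3(1-s^2)^3(1-s^3)}=\frac1{(1-s)^6(1-s^3)} .
\]
This is the series of the polynomial ring on $t_0,y,X$, so there are no
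relations.

\smallskip\noindent
{\it Step 2: the element $E=\sum d_\alpha t_\alpha p_\alpha$ of $A$ satisfies
$dE=\sum p_\alpha dt_\alpha$.}
The fraction field $L$ of $A$ is a finite separable extension of that of $R$.
Hence the derivations $\p_\alpha$ of $R$ extend uniquely to $L$, and we put
$d=\sum dt_\alpha\,\p_\alpha$.
Let $C_\alpha$ be the matrix of multiplication by $p_\alpha$.
By separability there is a rank one projector $\Pi$, with entries in $L$, such
that $C_\alpha\Pi=\Pi C_\alpha=p_\alpha\Pi$ for all $\alpha$.
Differentiating $\Pi=\Pi^2$ gives
\[
{\rm tr}(C_\alpha\,\p_\beta\Pi)=2p_\alpha{\rm tr}(\Pi\,\p_\beta\Pi)
=p_\alpha\,\p_\beta{\rm tr}(\Pi^2)=0 .
\]
As $p_\alpha={\rm tr}(C_\alpha\Pi)$, we get
$\p_\beta p_\alpha={\rm tr}((\p_\beta C_\alpha)\Pi)$.
This is symmetric in $\alpha,\beta$, because $C_\alpha$ consists of third
derivatives of $F$. Therefore
\[
\p_\beta E=d_\beta p_\beta+\sum_\alpha d_\alpha t_\alpha\p_\alpha p_\beta
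=d_\beta p_\beta+(1-d_\beta)p_\beta=p_\beta .
\]

\smallskip\noindent
{\it Step 3: the unfolding.}
Regard $S:=E-\sum x_iX_i$ as a polynomial $S(t,t_0,y,X)$ of weight one.
By Step 2,
\[
dS=P\,dt+dt_0+\sum_iY_i\,dy_i-\sum_ix_i\,dX_i .
\]
By Step 1 the eight differentials on the right form a basis, so their
coefficients are the partial derivatives of $S$. Put
\[
\G:=S(t,t_0,y,Z)+\sum_ix_iZ_i\in R[Z_1,Z_2,Z_3].
\]
The equations $\p\G/\p Z_i=0$ eliminate the $x_i$, by the same formulas that
hold in $A$. Hence $Z_i\mapsto X_i$ is an isomorphism of $R$-algebras from the
Jacobian ring of $\G$ to $A$, and it sends $\p_\alpha\G$ to $p_\alpha$.
The classes $[\p_\alpha\G]$ are not affected by a change of the variables $Z$
depending on the parameters.

By \eqref{eq:solve},
\[
S=t_0+\lambda^{-3}\W_a(X)+\sum_i\frac{y_i}{3f_0}
\Big(X_jX_k+f_0'\lambda^{-3}\frac{\p\W_a}{\p z_i}(X)\Big)+O(y^2),
\]
where the last term is at most linear in $X$.
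The substitution $Z_i=\lambda z_i-f_0'y_i/(3f_0)$ thus turns $\G$ into $\W$,
with $u_i=\lambda^2y_i/(3f_0)=-a'y_i/\lambda$ and with $v_i,w$ as in
\eqref{eq:uvw}. The system \eqref{eq:uvw} is triangular and $a'$ is a unit, so
$\Phi$ is a change of coordinates.
\end{proof}

\begin{lem}\label{lem:metric}
We have ${\sf q}(a)=q$ and $\Phi^*g_\infty=g$.
\end{lem}
\begin{proof}
By \eqref{eq:qa}, ${\sf q}(a)=q+O(q^2)$. So $(\log{\sf q}(a))'=h^{-2}$ for a
series $h=1+\sum_{n\ge1}h_nq^n$.
By \eqref{eq:g}, \eqref{eq:ginf} and Lemma \ref{lem:mult}, we have
$\Phi^*g_\infty=h^{-2}g$.
In dimension eight, a conformal change acts on the Ricci tensor by
\[
{\rm Ric}(h^{-2}g)={\rm Ric}(g)+6\,\frac{\nabla dh}{h}
+\Big(\frac{{\rm tr}_g\nabla dh}{h}-7\,\frac{g(dh,dh)}{h^2}\Big)g
\]
(\cite[1.159]{b}; this is an algebraic identity, so it holds over $K$).
Both metrics are flat, and $dt$ is parallel and null for $g$.
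The identity therefore reads $0=6h''h^{-1}dt^2$.
Thus $n^2h_n=0$ for all $n\ge 1$, and $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By the two lemmas, $t$ and the elements $t_0,x_i,y_i$ of $K[u,v,w]$ are flat
coordinates for $g_\infty$ in which the potential is $F$.

In case (a) we must show that they converge. Let $K_0\subset K$ be the field of
convergent Laurent series. Since ${\sf q}(a)=q$, we have $a\in K_0$.
So the Christoffel symbols of $g_\infty$ in the coordinates $(t,u,v,w)$ lie in
$K_0[u,v,w]$. In these coordinates a flat function $\varphi$ satisfies
\begin{equation}\label{eq:flat}
\p_\alpha\p_\beta\varphi=\sum_\gamma\Gamma_{\alpha\beta}^\gamma\,\p_\gamma\varphi .
\end{equation}
Apply this to $y_1=\mu u_1$, where $\mu=-\lambda/a'$, with the derivatives in
$t$ and $u_1$. At $u=v=w=0$ it gives $\mu'/\mu\in K_0$.
A Laurent series with convergent logarithmic derivative converges, so
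$\lambda\in K_0$. Thus the linear terms of $t_0,x_i,y_i$ in $u,v,w$ have
coefficients in $K_0$. By \eqref{eq:flat} and induction on the degree, so do all
the other terms.

In both cases the flat coordinates now continue to the simply connected space
$\HH\times\CC^7$. They remain homogeneous and their differentials remain
independent. For each $\tau$ they are therefore a triangular polynomial
automorphism of $\CC^7$. So they are global coordinates, and $F$ continues with
them.
\end{proof}

\section{Explicit calculations for $E_6^{(1,1)}$}
\begin{thm}\label{thm:weyl}
The Frobenius manifolds $M_{E_6^{(1,1)}}$ and $M_{T_{3,3,3},\infty}$ are
isomorphic.
\end{thm}
\begin{proof}
We verify \eqref{eq:cubic} and condition (b).
Let $\Lambda\in Q^*$ be a vector of norm $\frac43$, so that $\Lambda$ generates
$Q^*/Q\simeq\ZZ/3\ZZ$. The invariants of weight $\frac13$ have the basis
\[
\theta_i=\sum_{\gamma\in i\Lambda+Q}e_\gamma\quad(i\in\ZZ/3\ZZ),\qquad
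e_\gamma:=\exp\big(r+\tfrac32t|\gamma|^2+(\gamma,\zeta)\big).
\]
The maps $U_\Lambda$ and $V_\Lambda$ normalize the elliptic Weyl group and
preserve $E$ and $I$. By the uniqueness of the Frobenius structure they preserve
the space of flat functions of weight $\frac13$.
They act by $\theta_i\mapsto\omega^i\theta_i$ and $\theta_i\mapsto\theta_{i+1}$.
Hence we may take $y_i=b(t)\theta_i$, with one function $b$ for all $i$.

Now let $\equiv$ denote equality modulo quadratic forms in the $\theta_i$, with
coefficients meromorphic in $t$. Let $C_{lmn}$ be the third derivatives of
$F^{(3)}$ in $x$. Since $I(dt,\cdot)=E$, and since $I$ is the intersection form,
\begin{equation}\label{eq:IC}
b^2I(d\theta_l,d\theta_m)\equiv I(dy_l,dy_m)
=6\frac{\p^2F}{\p x_l\p x_m}\equiv6\sum_nC_{lmn}x_n .
\end{equation}

To compute the left side, put $\nu=\gamma+\delta$ and note that
\[
e_\gamma e_\delta=q^{\frac34|\gamma-\delta|^2}
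e^{2r+\frac34t|\nu|^2+(\nu,\zeta)},\qquad
I(de_\gamma,de_\delta)=\tfrac12|\gamma-\delta|^2e_\gamma e_\delta .
\]
The group $W(E_6)$ has three orbits on $Q/2Q$: the zero class, $36$ classes
containing two roots each, and $27$ classes containing ten vectors of norm $4$
each. Summing $e^{2r+\frac34t|\nu|^2+(\nu,\zeta)}$ over the $\nu\in Q$ in each
orbit gives three independent functions. In terms of them, $\theta_3^2$ and
$\theta_1\theta_2$ have the coefficient vectors
\[
\phi\sim(1,\ 2q^{3/2},\ 10q^3),\qquad \psi\sim(27q^4,\ 6q^{5/2},\ q),
\]
where $\sim$ means that each entry is to be multiplied by a convergent power
series in $q^3$ with constant term one.
For $\psi$ we use that $\Lambda+Q$ has $27$ minimal vectors, each at squared
distance $2$ from $16$ of them and $4$ from $10$ of them. A vector of norm $0$,
$2$ or $4$ in $Q$ is thus a difference of two minimal vectors in $27$,
$27\cdot16/72=6$ or $27\cdot10/270=1$ ways.

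The coefficient vectors of $I(d\theta_3,d\theta_3)$ and
$I(d\theta_1,d\theta_2)$ are $\frac23\phi'$ and $\frac23\psi'$, and
\[
\det(\phi,\psi,\phi')\sim-3q^{5/2},\qquad
\det(\phi,\psi,\psi')\sim-9q^{7/2}.
\]
Let $a\sim\frac1{3q}$ be the ratio of these determinants.
By Cramer's rule and the symmetry $V_\Lambda$, we have
$I(d\theta_i,d\theta_i)\equiv a\,I(d\theta_j,d\theta_k)$.
By \eqref{eq:IC} this says that $C_{iin}=aC_{jkn}$ for all $n$.
Hence $C_{iii}=aC_{123}$, and
$C_{iij}=aC_{jjk}=a^2C_{kki}=a^3C_{iij}$ gives $C_{iij}=0$.

Finally $C_{123}\not\equiv0$. Otherwise $I(d\theta_1,d\theta_2)$ would be a
$U_\Lambda$-invariant quadratic form in the $\theta_i$, hence a combination of
$\theta_3^2$ and $\theta_1\theta_2$, and the second determinant would vanish.
So Theorem \ref{thm:unique} applies.
\end{proof}

\section{Explicit calculations for $\PP^1_{3,3,3}$}
\subsection{Genus zero potential}\label{sec:g0}
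Let $E_2=1-24\sum_{n\ge1}\sigma_1(n)q^{3n}$ be the Eisenstein series of weight
two. Put $H_4:=F_0^{(4)}+\frac1{72}E_2\rho^2$, and $H_n:=F_0^{(n)}$ for
$n=3,5,6$.

\begin{thm}\label{thm:g0}
The potential $F_0$ converges for $|q|<1$, and the Frobenius manifolds
$M_{\PP^1_{3,3,3}}$ and $M_{T_{3,3,3},\infty}$ are isomorphic.
The coefficients of $H_n$ are holomorphic modular forms of weight $n-2$ for
$\Gamma(3)$.
\end{thm}
\begin{proof}
Under a map of degree $d$, the bundle ${\mathcal O}(o_i)$ pulls back to a line
bundle of degree $d/3$, and this degree is congruent modulo $\ZZ$ to the sum of
the ages at the markings. So $q^d\prod x_i^{m_i}y_i^{l_i}$ occurs in $F_0$ only
if
\begin{equation}\label{eq:rule}
m_i-l_i\equiv d\pmod 3\qquad(i=1,2,3).
\end{equation}
Together with the symmetry permuting the $o_i$, this gives \eqref{eq:cubic}.
The Chen--Ruan product $X_i\cup X_i=Y_i$ gives $f_1=\frac13+O(q)$.
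A stable map of degree one with one marking over each $o_i$ has no contracted
tail, since a tail needs two markings over the same point. It is therefore the
identity, which is rigid and unobstructed. Thus $f_0=q+O(q^2)$, and the first
assertion follows from case (a) of Theorem \ref{thm:unique}.

Let $\gamma\in SL(2,\ZZ)$, and let $h$ be its factor of automorphy.
Thus $h$ is affine in $\tau$ and $d(\gamma\tau)=h^{-2}d\tau$.
Take a generic $\tau_0\in\HH$. The plane cubics at $\tau_0$ and $\gamma\tau_0$
are isomorphic, so their equations are linearly equivalent.
By the uniqueness of universal unfoldings, there is an isomorphism $\sigma$
between the germs of $M_{T_{3,3,3},\infty}$ at $(\tau_0,0)$ and
$(\gamma\tau_0,0)$ which preserves $\circ$ and $E$.
On the curve $E=0$ it preserves the $j$-invariant of the singularity, so
$\sigma^*\tau=\gamma\tau$ there. Both sides have weight zero, so this holds
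everywhere. By \eqref{eq:g} we get $\sigma^*g=h^{-2}g$.

Substitution in \eqref{eq:g} shows that $h^{-2}g$ has the standard form in the
coordinates $t_0+h'\rho/(3h)$, $x/h$, $y/h$, $\sigma^*t$.
Homogeneous flat coordinates of positive weight are unique up to a linear
change. Hence, for some $N\in GL(3,\CC)$,
\[
\sigma^*t_0=t_0+\frac{h'}{3h}\rho,\qquad \sigma^*x=\frac{Nx}{h},\qquad
\sigma^*y=\frac{{}^tN^{-1}y}{h}.
\]
Consider the function
\[
\Psi:=g(E\circ E,E)=\frac49t_0\rho+\sum_{n=3}^6c_nF_0^{(n)} .
\]
Here $c_n$ is six times the third elementary symmetric function of the weights
of the $n$ factors of a monomial of $F_0^{(n)}$. So $c_n>0$ and $c_4=\frac83$.
The equation $\sigma^*\Psi=h^{-2}\Psi$ now reads
\[
F_0^{(n)}(\gamma\tau;Nx,{}^tN^{-1}y)
=h^{n-2}F_0^{(n)}(\tau;x,y)-\frac{\delta_{n,4}}{18}hh'\rho^2 .
\]
Since $E_2(\gamma\tau)=h^2E_2(\tau)+4hh'$, we obtain, on all of $\HH$ by
continuation,
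\begin{equation}\label{eq:mod}
H_n(\gamma\tau;Nx,{}^tN^{-1}y)=h^{n-2}H_n(\tau;x,y).
\end{equation}

So the span of the coefficients of $H_n$ is stable under the action of
$SL(2,\ZZ)$ in weight $n-2$. It consists of power series in $q$.
Its elements are therefore holomorphic at every cusp and fixed by every
conjugate of $\tau\mapsto\tau+3$. These conjugates generate $\Gamma(3)$, which
is the fundamental group of the four-punctured sphere $\HH/\Gamma(3)$.
\end{proof}

\subsection{Genus one potential}
\begin{thm}\label{thm:g1}
We have $F_1=-\frac13\log\eta(\tau)$, so that $F_1'=-\frac1{24}E_2$.
This is the $G$-function of $M_{E_6^{(1,1)}}$ and of $M_{T_{3,3,3},\infty}$.
\end{thm}
\begin{proof}
By the dimension and divisor axioms,
$F_1=\langle P\rangle_{1,1,0}\,t+\sum_{d>0}\langle\ \rangle_{1,0,d}\,q^d$.
Representing $P$ by an ordinary point, we get
$\langle P\rangle_{1,1,0}=-\int_{\overline{\mathcal M}_{1,1}}\lambda_1
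=-\frac1{24}$, as for a smooth target curve.

Let $C\to\X$ be a nonconstant stable map of genus one without markings.
Then $\widetilde C=C\times_\X{\bf E}$ is a nodal curve, \'etale over $C$.
Its connected components have arithmetic genus one, and their maps to ${\bf E}$
are stable and nonconstant. Rational curves are contracted in ${\bf E}$, so each
connected component is a smooth genus one curve with contracted trees attached.
Stability excludes the trees. Hence $\widetilde C$ and $C$ are smooth curves.

If $\widetilde C$ were connected, $\ZZ/3\ZZ$ would act on it by translations and
would fix the pullback of the holomorphic one-form of ${\bf E}$.
But it acts on that form by a nontrivial character.
So the map has three lifts $C\to{\bf E}$, which are \'etale of degree $n=d/3$.
In particular it is rigid and unobstructed.
The curve ${\bf E}$ has $\sigma_1(n)$ connected \'etale covers of degree $n$,
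each with $n$ automorphisms. Therefore
\[
F_1=-\frac t{24}+\sum_{n\ge1}\frac{\sigma_1(n)}{3n}q^{3n}
=-\frac13\log\eta(\tau).
\]

On a generically semisimple Frobenius manifold, such as
$M_{T_{3,3,3},\infty}$, the $G$-function is the solution of Getzler's equation
with $eG=0$ and $EG$ constant, and this solution is unique up to an additive
constant \cite{dz}. The potential $F_1$ satisfies that equation, which comes from
a relation on $\overline{\mathcal M}_{1,4}$ \cite{g}, and $eF_1=EF_1=0$.
The last assertion thus follows from Theorems \ref{thm:weyl} and \ref{thm:g0}.
\end{proof}

This completes the proof of the Theorem stated in the Introduction.

\subsection{Supplement: the coefficients}\label{sec:coeff}
For a monomial $m=\prod x_i^{m_i}y_i^{l_i}$, let $\langle m\rangle$ be its
coefficient in $\sum_nF_0^{(n)}$, multiplied by $\prod m_i!\,l_i!$.

\begin{cor}[{cf.\ \cite[Theorem 3.1]{st}}]
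We have
\[
f_0=\frac{\eta(3\tau)^3}{\eta(\tau)},\qquad
f_1=\frac13\sum_{m,n\in\ZZ}q^{3(m^2+mn+n^2)} .
\]
Up to permutation of the indices, the other nonzero coefficients are
\begin{align*}
\langle x_1x_2y_1y_2\rangle&=\tfrac14f_1^2-\tfrac1{36}E_2,&
\langle x_1^2y_1^2\rangle&=-\tfrac12f_1^2-\tfrac1{18}E_2,\\
\langle x_1^2y_2y_3\rangle&=f_0^2,&
\langle x_1x_2y_3^2\rangle&=f_0f_1,\\
\langle x_1y_1y_2^3\rangle&=f_0^3,&
\langle x_1y_1^2y_2y_3\rangle&=f_0^2f_1,\\
\langle x_1y_2^2y_3^2\rangle&=f_0f_1^2,&
\langle x_1y_1^4\rangle&=f_1^3,\\
\langle y_1^3y_2^3\rangle&=3f_0^3f_1,&
\langle y_1^4y_2y_3\rangle&=3f_0^2f_1^2,\\
\langle y_1^2y_2^2y_3^2\rangle&=2f_0^4+f_0f_1^3,&
\langle y_1^6\rangle&=6f_0^3f_1-3f_1^4 .
\end{align*}
\end{cor}
\begin{proof}
A nonzero modular form of weight $k$ for $\Gamma(3)$ vanishes to order at most
$k$ in $q$. The two displayed series are one third of the theta series of a
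nontrivial coset of $A_2$ in its dual and of $A_2$ itself \cite{bbg}.
They are forms of weight one for $\Gamma(3)$. They agree with $f_0,f_1$ modulo
$q^2$, by \eqref{eq:rule} and the leading terms found above, so they equal
$f_0,f_1$. The same bound shows that $H_n=H_n(f_0,f_1;x,y)$ is a homogeneous
polynomial of degree $n-2$ in $f_0,f_1$.

Poisson summation gives
$(f_0,f_1)(-1/\tau)=\kappa\tau\,(f_1-f_0,\,f_1+2f_0)$ with $\kappa^2=-\frac13$.
Put $\tilde x_m=\sum_i\omega^{im}x_i$ and
$\tilde y_m=\frac13\sum_i\omega^{-im}y_i$. We claim that
\begin{equation}\label{eq:S}
H_n(f_1-f_0,f_1+2f_0;x,y)=\tfrac13(-9)^{n-3}H_n(f_0,f_1;\tilde x,\tilde y).
\end{equation}
For $n=3$ this is checked directly. Comparing with \eqref{eq:mod} for
$\gamma\tau=-1/\tau$, we see that $N^{-1}x=c\tilde x$ with $c^3=\kappa/3$, up to
a linear map fixing $x_1x_2x_3$ and $\sum x_i^3$. Such a map is a permutation
times a diagonal matrix of cube roots of unity with determinant one, and by
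\eqref{eq:rule} it fixes every $H_n$. So \eqref{eq:mod} gives \eqref{eq:S}.

The invariants of constant maps are known \cite[Section 2]{r}. They give
\[
\sum_nH_n(0,\tfrac13;x,y)=\frac{\rho^2}{72}+\sum_i\Big(\frac{x_i^3}{18}
-\frac{x_i^2y_i^2}{36}+\frac{x_iy_i^4}{648}-\frac{y_i^6}{19440}\Big),
\]
and then \eqref{eq:S} gives
$H_n(1,1;x,y)=(-27)^{n-3}H_n(0,\frac13;\tilde x,\tilde y)$.
By \eqref{eq:rule}, the exponents of $f_0$ in a given coefficient lie in one
known class modulo $3$. So these two values determine every coefficient except
that of $y_1^2y_2^2y_3^2$. For that one, use in addition \eqref{eq:S} at
$(f_0,f_1)=(1,0)$ and $y=(0,0,3)$. The results are those listed.
\end{proof}

\begin{thebibliography}{99}
{\small
\bibitem{agv} D.~Abramovich, T.~Graber and A.~Vistoli,
{\it Gromov--Witten theory of Deligne--Mumford stacks},
Amer. J. Math. {\bf 130} (2008), 1337--1398.
\bibitem{achl} L.~Amorim, C.-H.~Cho, H.~Hong and S.-C.~Lau,
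{\it Big quantum cohomology of orbifold spheres}, arXiv:2002.11180.
\bibitem{b} A.~Besse, {\it Einstein manifolds}, Springer, 1987.
\bibitem{bbg} J.~Borwein, P.~Borwein and F.~Garvan,
{\it Some cubic modular identities of Ramanujan},
Trans. Amer. Math. Soc. {\bf 343} (1994), 35--47.
\bibitem{cr} W.~Chen and Y.~Ruan, {\it Orbifold Gromov--Witten theory},
Contemp. Math. {\bf 310} (2002), 25--85.
\bibitem{ckmps} J.~A.~Cruz Morales, A.~Kuznetsov, A.~Mellit, N.~Perrin and
M.~Smirnov, {\it On quantum cohomology of Grassmannians of isotropic lines,
unfoldings of $A_n$-singularities, and Lefschetz exceptional collections},
arXiv:1705.01819.
\bibitem{d} B.~Dubrovin, {\it Geometry of 2D topological field theories},
Lecture Notes in Math. {\bf 1620}, Springer, 1996, 120--348.
\bibitem{dz} B.~Dubrovin and Y.~Zhang,
{\it Bihamiltonian hierarchies in 2D topological field theory at one-loop
approximation}, Commun. Math. Phys. {\bf 198} (1998), 311--361.
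\bibitem{g} E.~Getzler, {\it Intersection theory on
$\overline{\mathcal M}_{1,4}$ and elliptic Gromov--Witten invariants},
J. Amer. Math. Soc. {\bf 10} (1997), 973--998.
\bibitem{h} C.~Hertling,
{\it Frobenius manifolds and moduli spaces for singularities},
Cambridge Tracts in Math. {\bf 151}, 2002.
\bibitem{ist} Y.~Ishibashi, Y.~Shiraishi and A.~Takahashi,
{\it A uniqueness theorem for Frobenius manifolds and Gromov--Witten theory for
orbifold projective lines}, arXiv:1209.4870.
\bibitem{ks} M.~Krawitz and Y.~Shen,
{\it Landau--Ginzburg/Calabi--Yau correspondence of all genera for elliptic
orbifold $\PP^1$}, arXiv:1106.6270.
\bibitem{mr} T.~Milanov and Y.~Ruan,
{\it Gromov--Witten theory of elliptic orbifold $\PP^1$ and quasi-modular
forms}, arXiv:1106.2321.
\bibitem{ms} E.~Morrison and I.~Strachan,
{\it Polynomial modular Frobenius manifolds}, arXiv:1110.4021.
\bibitem{o} Y.~Ohyama,
{\it Differential equations for modular forms of level three},
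Funkcial. Ekvac. {\bf 44} (2001), 377--389.
\bibitem{ps} N.~Perrin and M.~Smirnov,
{\it On the big quantum cohomology of coadjoint varieties}, arXiv:2112.12436.
\bibitem{r} P.~Rossi, {\it Gromov--Witten theory of orbicurves, the space of
tri-polynomials and Symplectic Field Theory of Seifert fibrations},
arXiv:0808.2626.
\bibitem{sa:1} K.~Saito, {\it Primitive forms for a universal unfolding of a
function with an isolated critical point},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 28} (1982), 775--792.
\bibitem{sa:2} K.~Saito, {\it Extended affine root systems II},
Publ. RIMS {\bf 26} (1990), 15--78.
\bibitem{s:e6} I.~Satake, {\it Flat structure for the simple elliptic
singularity of type $\widetilde E_6$ and Jacobi form}, arXiv:hep-th/9307009.
\bibitem{s:frob} I.~Satake, {\it Frobenius manifolds for elliptic root systems},
Osaka J. Math. {\bf 47} (2010), 301--330; arXiv:math/0611553.
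\bibitem{s:conf} I.~Satake, {\it An $O(2,n)$ formulation of invariant theory for
elliptic Weyl group}, arXiv:0709.1262.
\bibitem{st} I.~Satake and A.~Takahashi, {\it Gromov--Witten invariants for
mirror orbifolds of simple elliptic singularities}, arXiv:1103.0951.
\bibitem{sz} Y.~Shen and J.~Zhou,
{\it Ramanujan identities and quasi-modularity in Gromov--Witten theory},
arXiv:1411.2078.
\bibitem{vw} E.~Verlinde and N.~Warner,
{\it Topological Landau--Ginzburg matter at $c=3$},
Phys. Lett. B {\bf 269} (1991), 96--102.
}
\end{thebibliography}
\end{document}
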